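\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Connectivity of Hom complexes in bounded degree]
{Connectivity of Hom complexes for test graphs of bounded degree is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A conjecture of Lov\'asz concerns the finite graphs $H$ for which $\Hom(G,H)$
is $k$-connected or empty whenever $G$ has maximum degree at most $d$. We prove
that, for any fixed $d\geq 3$ and $k\geq 0$, no algorithm recognizes these
graphs. In particular, the mobility of a graph, in the sense of Brightwell and
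Winkler, is not computable. It cannot even be approximated asymptotically
within a factor smaller than $9/8$.

The same construction shows that the heat of a graph is not computable either.
\end{abstract}

\maketitle

\section{Introduction.}

The complex $\Hom(G,H)$ has the graph homomorphisms from $G$ to $H$ as its
vertices, and its topology gives lower bounds for the chromatic number of $H$,
see~\cite{BK}. Instead of using one test graph $G$, one can use all graphs of
bounded degree at once. \v{C}uki\'c and Kozlov, \cite{CK}, proved that
$\Hom(G,K_n)$ is $(n-d-2)$-connected for every finite graph $G$ of maximum
degree at most $d$. Thus $K_{d+k+2}$ has the following property:
\begin{quote}
$(C_{d,k})$\quad $\Hom(G,H)$ is $k$-connected or empty for every finite graph
$G$ of maximum degree at most $d$.
\end{quote}
Lov\'asz conjectured that a loopless graph $H$ which has an edge and satisfies
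$(C_{d,k})$ has $\chi(H)\geq d+k+2$, see \cite[Conjecture 6.2.7]{Ko2}
and~\cite{DS}.

The case $k=0$ goes back to Brightwell and Winkler, \cite{BW2}, who introduced
three parameters of a finite graph $H$. The {\it mobility} $m(H)$ is the largest
$m$ for which $H$ satisfies $(C_{m-2,0})$. The {\it warmth} and the {\it heat}
record the degree at which long range action first appears, on trees and on
arbitrary graphs respectively. Warmth can be computed, since it is
characterized by the stable families of subsets of $V(H)$, and it gives an upper
bound for mobility, see \cite{BW2,FKM}. One can also decide whether $\Hom(G,H)$
is connected for all $G$ with no bound on the degree: by \cite{BW1} this is a
matter of folding $H$ down to a single vertex. To the best of our knowledge, it
has remained open whether mobility and heat can be computed at all.

Some related problems are known to be undecidable. Every finitely presented
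group is the fundamental group of a component of some $\Hom(K_2,H)$, by a
theorem of Csorba,~\cite{Cs}. For homomorphisms from the grid $\Z^2$ there are
undecidability theorems of Gao, Jackson, Krohne and Seward, \cite{GJKS}, and of
Chandgotia, Gangloff, Hellouin de Menibus and Oprocha, \cite{CGHO}. In each of
these results the shape of the test graph is prescribed. The property
$(C_{d,k})$ involves every graph of maximum degree at most $d$, and most of
these look nothing like a grid.

We show that $(C_{d,k})$ is undecidable for all $d\geq 3$ and $k\geq 0$, even
among graphs whose chromatic number is the conjectured minimum $d+k+2$. We also
show that mobility cannot be approximated and that heat cannot be computed. We
do not decide the conjecture itself.

The main tool, built in Section~\ref{s:target}, is a target graph which checks
whether the test graph contains a given pattern. A vertex of $G$ can be moved
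into a contractible part of the target exactly when the pattern is missing at
that vertex. Hence the topology is trivial unless some subgraph of $G$ carries
the pattern everywhere. For suitable patterns the degree bound forces such a
subgraph to encode a tiling of the plane.

\section{A target graph which checks for patterns.}\label{s:target}

Graphs are undirected and have no multiple edges. They are loopless, except for
the graphs $J$ and $X$ below, and they may be infinite unless we say otherwise.
We write $\times$ for the categorical product.

For finite $G$ and $H$, the cells of $\Hom(G,H)$ are indexed by the functions
$\eta$ which assign a nonempty set $\eta(v)\subseteq V(H)$ to each $v\in V(G)$,
so that every vertex of $\eta(v)$ is adjacent to every vertex of $\eta(w)$
whenever $vw\in E(G)$. A point of the closed cell $\eta$ assigns to each $v$ a
probability vector supported in $\eta(v)$. A {\it move} replaces a homomorphism
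by one which differs from it at a single vertex. The moves are the edges of
$\Hom(G,H)$.

A pair $(G,H)$ has {\it long range action} if there are a set $Z\subseteq V(G)$
and homomorphisms $\varphi,\psi:G\to H$ with the following property: for no $n$
is there a homomorphism which agrees with $\psi$ on $Z$, and with $\varphi$ at
all vertices at distance more than $n$ from $Z$. Our results hold whether or
not $Z$ is required to be finite.

Fix a finite graph $R$ with at least two vertices, which we call {\it colors}.
A {\it colored graph} is a graph $F$ with a homomorphism $\col:F\to R$.

\begin{df}
A {\bf pattern system} of radius $L\geq 1$ consists of a finite connected
colored graph $B_\gamma$ for each color $\gamma$, with a root of color $\gamma$,
such that
\begin{enumerate}
\item[(P1)] each edge of $B_\gamma$ has an endpoint at distance less than $L$
from the root;
\item[(P2)] $\gamma$ is the only vertex of $R$ which is adjacent to the colors
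of all neighbors of the root.
\end{enumerate}
A vertex $v$ of a colored graph $F$ is {\bf supported} in $F$ if some color
preserving homomorphism $B_{\col(v)}\to F$ takes the root to $v$. We call such a
homomorphism a {\bf pattern map} at $v$. The graph $F$ is {\bf self-supporting}
if it is nonempty and all its vertices are supported.
\end{df}

For the rest of this section we fix a pattern system, a finite colored graph
$S$, and integers $D\geq 1$ and $k\geq 0$. A {\it graph over $S$} is a graph with
a homomorphism to $S$; it inherits a coloring from $S$. Set
\[\Delta=3^{k+1}D,\qquad N=1+\Delta+\dots+\Delta^{2L},\]
and let $Q$ be the disjoint union of all colored graphs with at most $N$
vertices, one of each isomorphism type.

\begin{df}\label{df:J}
A vertex $x$ of the graph $J$ consists of the following data.
\begin{itemize}
\item A {\bf status} $\sigma(x)$. It is either a vertex of $S$, and then $x$ is
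{\bf live} and $\col(x)=\col(\sigma(x))$; or it is a pair $(\gamma,\rho)\in
V(R)\times\{1,\dots,N\}$, and then $x$ is {\bf dead}, $\col(x)=\gamma$, and we
say that $x$ {\bf uses}~$\rho$.
\item For each $\rho\in\{1,\dots,N\}$, a vertex $u_\rho(x)$ of $Q$ of color
$\col(x)$, and a {\bf level} $\ell_\rho(x)\in\{0,\dots,L\}$.
\end{itemize}
If $x$ uses $\rho$, we require that $\ell_\rho(x)=L$ and that $u_\rho(x)$ is not
supported in $Q$.

Every vertex {\bf accepts} every dead vertex. A vertex $x$ accepts a live vertex
$y$ if $\col(x)\col(y)\in E(R)$ and, for every $\rho$ with $\ell_\rho(x)\geq 1$,
\begin{equation}\label{eq:acc}
\ell_\rho(y)\geq\ell_\rho(x)-1\quad\text{and}\quad u_\rho(x)u_\rho(y)\in E(Q).
\end{equation}
Two vertices, possibly equal, are adjacent in $J$ if they accept each other and,
in case both are live, their statuses are adjacent in $S$. Finally, we set
\[H=J\times K_{D+k+2}.\]
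\end{df}

One should think of $u_\rho(x)$ as a position in a picture of the surroundings
of $x$, which has been verified up to distance $\ell_\rho(x)$. Labelling the
vertices of a bounded degree graph by local pictures is an idea familiar from
the universal graphs of H\"aggkvist and Hell,~\cite{HH}. The levels and the index
$\rho$ allow us to install and to erase the pictures by moves.

Clearly $H$ is finite and can be computed from the data. By (P2) each root has a
neighbor, so an isolated vertex of $Q$ is not supported, and dead vertices
exist. Any two of them, equal or not, are adjacent. Hence $H$ contains
$K_{D+k+2}$ as well as mapping to it, and $\chi(H)=D+k+2$.

For every finite $G$ we have the well-known equivalence, see e.g.,~\cite{Do},
\begin{equation}\label{eq:prod}
\Hom(G,H)\simeq\Hom(G,J)\times\Hom(G,K_{D+k+2}).
\end{equation}
Indeed, replacing each $\eta(v)$ by the product of its two projections is an
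ascending closure operator on the face poset of the left hand side, and its
image is the face poset of the right hand side. The order complex of a finite
poset collapses onto that of the image of a closure operator,
\cite[Theorem~2.1]{Ko1}.

The next two lemmas say that a pattern keeps its root alive, and that nothing
else does.

\begin{lm}\label{lm:force}
Let $\pi:B_\gamma\to J$ be a homomorphism such that $\pi(b)$ is live and has color
$\col(b)$ for every vertex $b$ other than the root $o$. Then $\pi(o)$ is live and
has color~$\gamma$.
\end{lm}

\begin{proof}
The vertex $\pi(o)$ accepts the images of the neighbors of $o$, so its color is
$\gamma$ by (P2). Suppose that it is dead and uses $\rho$. By \eqref{eq:acc} and
induction, $\ell_\rho(\pi(b))\geq L-\dist(o,b)$ for all $b$. Let $bb'$ be an edge
with $\dist(o,b)\leq\dist(o,b')$. Then $b'\neq o$, and
$\ell_\rho(\pi(b))\geq 1$ by (P1), so $u_\rho(\pi(b))$ and $u_\rho(\pi(b'))$ are
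adjacent. Thus $u_\rho\circ\pi$ is a pattern map at $u_\rho(\pi(o))$, which is
impossible.
\end{proof}

Given a homomorphism $g:G\to J$, we apply the terms of Definition~\ref{df:J} to
the vertices of $G$. The live vertices induce a graph over $S$, the {\it live
graph} of~$g$.

\begin{lm}\label{lm:kill}
Let $G$ have maximum degree at most $\Delta$, let $g:G\to J$ be a homomorphism,
and let $v$ be a live vertex which is not supported in the live graph. Then
finitely many moves, at vertices within distance $2L$ of $v$, make $v$ dead
without changing the status of any other vertex.
\end{lm}

\begin{proof}
Fewer than $N$ dead vertices lie within distance $2L$ of $v$, so there is an
index $\rho$ which none of them uses. Until the last move we change only
$u_\rho$ and $\ell_\rho$.

First we erase. Put $c(w)=\max(0,\dist(v,w)-L-1)$, and call $w$ {\it high} if
$\ell_\rho(w)>c(w)$. All high vertices lie within distance $2L$ of $v$. Choose a
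high vertex $w$ with the largest level $\ell=\ell_\rho(w)$. Each neighbor $w'$ of
$w$ has level at most $\ell$, either because it is high, or because
$\ell_\rho(w')\leq c(w')\leq c(w)+1\leq\ell$. So lowering $\ell_\rho(w)$ by one
is a move. Repeating this we get rid of all high vertices. Now $\ell_\rho=0$
within distance $L+1$ of~$v$.

Next we draw the picture. Let $P$ be the colored graph induced by the live
vertices within distance $L$ of $v$, and let $\iota$ be an isomorphism of $P$
onto one of the summands of $Q$. For each $w$ in $P$ in turn, set
$u_\rho(w)=\iota(w)$. These are moves, since $w$ and its neighbors have
level~$0$.

Then, for $i=1,\dots,L$, raise $\ell_\rho(w)$ from $i-1$ to $i$ at each $w$ in $P$
with $\dist(v,w)\leq L-i$. Every live neighbor $w'$ of such a $w$ lies in $P$ and
has level at least $i-1$, and $\iota(w)\iota(w')$ is an edge. So these are moves
too.

Now $\ell_\rho(v)=L$. The vertex $\iota(v)$ is not supported in $Q$, since
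patterns are connected and $v$ is not supported in $P$. Hence we may change the
status of $v$ to $(\col(v),\rho)$.
\end{proof}

\begin{thm}\label{thm:gen}
Let $d\leq D$, and let $G$ be a graph of maximum degree at most~$d$.
\begin{enumerate}
\item[(a)] If no finite graph over $S$ of maximum degree at most $d$ is
self-supporting, and $G$ is finite, then $\Hom(G,H)$ is $k$-connected.
\item[(b)] If no graph over $S$ of maximum degree at most $d$, finite or
infinite, is self-supporting, then $(G,H)$ has no long range action.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By \eqref{eq:prod} and the theorem of \v{C}uki\'c and Kozlov it is enough to
treat $\Hom(G,J)$. The cells in which only dead vertices occur form a nonempty
product of simplices $\Pi$. We show that any map $f$ from a sphere of dimension
$j$, $0\leq j\leq k$, to $\Hom(G,J)$ is homotopic to a map into~$\Pi$.

We use the maximum norm, and set $\delta=L\,|V(G)|$. Take the sphere to be the
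boundary of $[0,n]^{j+1}$. By rescaling we can make $n\geq 2$ so large that all
coordinates of $f(y)$ and $f(y')$ differ by less than $1/|V(J)|$ whenever
$\|y-y'\|\leq\delta$. Let $X$ be the graph on the integer points of the sphere,
in which $x$ and $x'$ are adjacent if $\|x-x'\|\leq 1$. It has a loop at every
vertex. The graph $G\times X$ is loopless and has maximum degree at most
$\Delta$. Let $g(v,x)$ be a vertex of $J$ with weight at least $1/|V(J)|$ in
$f(x)(v)$. Then
\begin{equation}\label{eq:slow}
g(v,x)\text{ lies in the support of }f(y)(v)\text{ whenever }\|x-y\|\leq\delta.
\end{equation}
In particular $g$ is a homomorphism $G\times X\to J$.

Any homomorphism $g':G\times X\to J$ gives a map $\hat g'$ from the sphere to
$\Hom(G,J)$, by multilinear interpolation on each unit cube. This is well
defined because the corners of a unit cube are pairwise adjacent in $X$. If $g'$
and $g''$ differ by a move, then $\hat g'(y)$ and $\hat g''(y)$ lie in a common
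closed cell for each $y$, so the two maps are linearly homotopic. By
\eqref{eq:slow} the same is true for $\hat g$ and $f$. It therefore suffices to
make all vertices of $G\times X$ dead by moves. Lemma~\ref{lm:kill} does this one
vertex at a time, unless the live graph of $g$ has a self-supporting induced
subgraph~$F$.

Suppose that it does. Fix $x_0$ such that $F$ contains a vertex of the form
$(v,x_0)$, and let $\eta(v)$ be the support of $f(x_0)(v)$ for each $v\in V(G)$.
Let $A_i$ be the set of all $v$ such that $(v,x)\in V(F)$ for some $x$ with
$\|x-x_0\|\leq iL$. These sets are nonempty and increasing, so $A_i=A_{i+1}$ for
some $i<|V(G)|$. For each $v\in A_i$ choose $(v,x_v)\in V(F)$ with
$\|x_v-x_0\|\leq iL$, and a pattern map $\pi_v$ into $F$ at $(v,x_v)$. Each
vertex $(w,x)$ in the image of $\pi_v$ has $\|x-x_0\|\leq(i+1)L\leq\delta$. Hence
$w\in A_i$, and $g(w,x)\in\eta(w)$ by~\eqref{eq:slow}.

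Since $\eta$ is a cell, $v\mapsto\sigma(g(v,x_v))$ makes $G[A_i]$ a graph over
$S$. For the same reason, if $v\in A_i$, then each element of $\eta(v)$ is
adjacent to $g(\pi_v(b))$ for all neighbors $b$ of the root. By (P2) all elements
of $\eta(v)$ have the same color. It follows that the projections of the maps
$\pi_v$ to $G[A_i]$ preserve colors. So $G[A_i]$ is self-supporting, which
contradicts the hypothesis.

(b) For a colored graph $F$ let $F^{0}=F$, and let $F^{i+1}$ be induced by the
vertices which are supported in $F^{i}$. Whether $v$ lies in $F^i$ depends only
on the ball of radius $iL$ around $v$. We claim that there is a $t$ such that
$F^t$ is empty for all graphs $F$ over $S$ of maximum degree at most $d$. There
are finitely many rooted balls of each radius in such graphs. If the claim
failed, K\"onig's lemma would give such a graph $F$ with a vertex lying in every
$F^i$. As there are only finitely many pattern maps at each vertex, the
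intersection of all $F^i$ would be self-supporting. This proves the claim.

Put $n=(t+1)L$. This number does not depend on $G$, so we may assume that $G$ is
connected, and hence countable. Let $\varphi:G\to J$ have live graph $F$, and let
$Y\subseteq V(G)$. We modify $\varphi$ in $t$ rounds, so that after round $i$ all
live vertices within distance $(t-i)L$ of $Y$ lie in $F^i$. Consider a vertex $v$
which violates this before round $i$. All live vertices within distance $L$ of
$v$ lie in $F^{i-1}$, while $v$ is not in $F^i$. So $v$ is not supported in the
current live graph. In round $i$ we apply Lemma~\ref{lm:kill} to all such
vertices, one after another. Each vertex of $G$ is changed only finitely often,
so the outcome is a homomorphism. In the end we obtain $\varphi'$ which is dead
on $Y$, and agrees with $\varphi$ at distance more than $n$ from~$Y$.

Now let $Z\subseteq V(G)$ and $\varphi,\psi:G\to J$ be given. Let $Y$ consist of
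the vertices at distance $n+1$ or $n+2$ from $Z$. Use $\psi'$ at distance at most
$n+1$ from $Z$, and $\varphi'$ elsewhere. This is a homomorphism, because dead
vertices are adjacent. It agrees with $\psi$ on $Z$, and with $\varphi$ at
distance more than $2n+2$ from $Z$. This settles the first factor of $H$. For
the second one, any proper partial coloring of $G$ with $D+k+2$ colors extends
greedily.
\end{proof}

\section{Periodic tilings and mobility.}

A {\it tile set} is a finite set $T$ with two binary relations, which we write as
$t\to_1t'$ and $t\to_2t'$. A {\it tiling} is a map $\tau:\Z^2\to T$ such that
$\tau(z)\to_\nu\tau(z+e_\nu)$ for all $z$ and $\nu=1,2$, where $e_1,e_2$ is the
standard basis. It is {\it periodic} if it is invariant under $n\Z^2$ for some
$n\geq 1$. No algorithm decides whether a tile set has a tiling, by a theorem of
Berger,~\cite{Be}. No algorithm decides whether it has a periodic tiling, by a
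theorem of Gurevich and Koryakov,~\cite{GK}.

Fix a tile set $T$ and integers $c\geq 3$, $r\geq 1$, $k\geq 0$, and $s$ with
$0\leq s<r/2$. Set
\[d=(c+1)r-1,\qquad D=d+s.\]
The case $r=1$, $s=0$ is enough for undecidability. Larger values of $r$ are
needed to rule out approximation.

Let $R$ be the complete graph on $\{0,\dots,c\}\times\{1,\dots,r\}$. A vertex of
color $(p,i)$ is said to have {\it position} $p$. For positions $p,q$ define
$\theta(p,q)\in\Z^2$ by
\[\theta(0,1)=-\theta(1,0)=e_1,\qquad\theta(0,2)=-\theta(2,0)=e_2,\]
and $\theta(p,q)=0$ in all other cases. Let $\Lambda$ be the colored graph on
$V(R)\times\Z^2$ in which $(p,i,z)$ is adjacent to $(q,j,z+\theta(p,q))$ whenever
$(p,i)\neq(q,j)$. Each vertex of $\Lambda$ has exactly one neighbor of each of the
$d$ other colors.

Let $B_\gamma$ be the subgraph of $\Lambda$ formed by all edges with an endpoint
within distance $6$ of the root $(\gamma,0)$. This is a pattern system of radius
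$L=7$.

Let $S$ be the colored graph on $V(R)\times T$ in which $(p,i,t)$ and $(q,j,t')$
are adjacent if $(p,i)\neq(q,j)$ and
\[t=t'\ \text{ if }\theta(p,q)=0,\qquad
t\to_\nu t'\ \text{ if }\theta(p,q)=e_\nu,\qquad
t'\to_\nu t\ \text{ if }\theta(p,q)=-e_\nu.\]
Thus each vertex of a graph over $S$ carries a tile. Let $J$ and $H$ be the
graphs of Definition~\ref{df:J} for these data.

\begin{lm}\label{lm:per}
If some finite graph $F$ over $S$ of maximum degree at most $D$ is
self-supporting, then $T$ has a periodic tiling.
\end{lm}

\begin{proof}
For a vertex $v$ of $F$ and a position $q$ other than that of $v$, let $N_q(v)$ be
the set of neighbors of $v$ of position $q$. Since $v$ has neighbors of all $d$
other colors, we have $|N_q(v)|\leq r+s$.

A {\it block} is a set of $r$ pairwise adjacent vertices of the same position
$p$, which have at least $r$ common neighbors of position $q$ for each $q\neq p$.
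The blocks of $\Lambda$ are the sets $[p,z]=\{(p,i,z)\mid 1\leq i\leq r\}$. Call
such a block {\it inner} if its vertices are within distance $6$ of the root. A
pattern map takes inner blocks to blocks of $F$. In particular each vertex of $F$
lies in a block, and each $N_q(v)$ contains a block.

Consider the equivalence relation on $V(F)$ generated by lying in a common
block. The vertices of an equivalence class have the same position and the same
tile. Let $v$ and $v'$, possibly equal, lie in a common block, and let
$C\subseteq N_q(v)$ and $C'\subseteq N_q(v')$ be blocks. Choose a set
$W\subseteq N_q(v)\cap N_q(v')$ with $|W|=r$. Then
\[|C\cap W|\geq 2r-(r+s)>r/2,\]
and likewise $|C'\cap W|>r/2$. So $C$ and $C'$ meet. Consequently, for a class $U$
and a position $q$ other than that of $U$, all blocks contained in the sets
$N_q(v)$, $v\in U$, lie in a single class. We denote it by $U\cdot q$.

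On the nonempty finite set of classes of position $0$ define two maps
\[\alpha(U)=((U\cdot 1)\cdot 3)\cdot 0,\qquad
\beta(U)=((U\cdot 2)\cdot 3)\cdot 0.\]
Let $\pi$ be a pattern map at a vertex of $U$. The two walks of blocks
\begin{gather*}
[0,0],\ [1,e_1],\ [3,e_1],\ [0,e_1],\ [2,e_1+e_2],\ [3,e_1+e_2],\ [0,e_1+e_2],\\
[0,0],\ [2,e_2],\ [3,e_2],\ [0,e_2],\ [1,e_1+e_2],\ [3,e_1+e_2],\ [0,e_1+e_2]
\end{gather*}
consist of inner blocks. Following their images under $\pi$, we see that
$\beta\alpha(U)$ and $\alpha\beta(U)$ both contain $\pi([0,e_1+e_2])$. Hence
$\alpha$ and $\beta$ commute. The first three steps of the walks also show that
the tiles satisfy $t(U)\to_1t(\alpha(U))$ and $t(U)\to_2t(\beta(U))$.

Choose $n\geq 1$ with $\alpha^{2n}=\alpha^n$ and $\beta^{2n}=\beta^n$. The class
$U_0=\alpha^n\beta^n(U)$ is fixed by $\alpha^n$ and by $\beta^n$. Therefore
$\tau(a,b)=t(\alpha^a\beta^b(U_0))$, defined for $a,b\geq 0$, extends to a
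periodic tiling.
\end{proof}

\begin{thm}\label{thm:main}
If $T$ has no periodic tiling, then $\Hom(G,H)$ is $k$-connected for every finite
graph $G$ of maximum degree at most $D$. If $T$ has a periodic tiling, then
$\Hom(G,H)$ is nonempty and disconnected for some finite $d$-regular graph $G$.
In both cases $H$ satisfies $(C_{d-1,k})$.
\end{thm}

\begin{proof}
The first statement follows from Lemma~\ref{lm:per} and Theorem~\ref{thm:gen}(a).
The last one follows from Theorem~\ref{thm:gen}(a), since a supported vertex has
at least $d$ neighbors.

Let $\tau$ be a tiling invariant under $n\Z^2$. Passing to a multiple, we may
assume $n>7$. The quotient $G=\Lambda/n\Z^2$ is a finite $d$-regular colored
graph. Let $\mathcal A$ be the set of homomorphisms $G\to J$ under which every
vertex is live and keeps its color. This set is nonempty: give $(p,i,z)$ the
status $(p,i,\tau(z))$, set all levels to $0$, and choose the $u_\rho$ arbitrarily
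among the vertices of the right color.

For each vertex $v$ of $G$, a translation followed by the quotient map gives a
pattern map at $v$. Since $n>7$, only the root is mapped to $v$. By
Lemma~\ref{lm:force}, a move at $v$ cannot leave $\mathcal A$. On the other hand, a
constant map to a dead vertex is a homomorphism outside $\mathcal A$. So
$\Hom(G,J)$ is disconnected, and by \eqref{eq:prod} so is $\Hom(G,H)$.
\end{proof}

\begin{crl}
Fix $d\geq 3$ and $k\geq 0$. It is undecidable whether a given finite graph $H$
with $\chi(H)=d+k+2$ satisfies $(C_{d,k})$.
\end{crl}

\begin{proof}
Apply Theorem~\ref{thm:main} with $c=d$, $r=1$ and $s=0$.
\end{proof}

\begin{crl}
Mobility is not computable. Moreover, if $\lambda<9/8$ and $C$ are constants,
then no algorithm finds, for each finite loopless graph $H$ with an edge, an
integer between $m(H)$ and $\lambda\, m(H)+C$.
\end{crl}

\begin{proof}
Take $k=0$, $c=3$ and $r=2s+1$, so that $d=8s+3$ and $D=9s+3$. The complex
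$\Hom(K_{D+2},K_{D+2})$ consists of $(D+2)!$ isolated points, so $m(H)\leq D+2$ by
\eqref{eq:prod}. By Theorem~\ref{thm:main} we have $m(H)=8s+4$ if $T$ has a
periodic tiling, and $m(H)=9s+5$ otherwise. Once $s$ is large enough, an
algorithm as in the statement would tell these cases apart.
\end{proof}

\begin{rem}
Whether a single complex $\Hom(G,H)$ is connected is of course decidable. It
follows that, for graphs $H$ which fail $(C_{3,0})$, the size of the smallest
test graph showing this is not bounded by any computable function of $|V(H)|$.
The property $(C_{1,0})$ is decidable, since it depends only on $\Hom(K_2,H)$. We
do not know whether $(C_{2,0})$ is decidable.
\end{rem}

\section{Tilings and heat.}

Up to normalization, the heat of $H$ is the smallest maximum degree of a graph
$G$ such that $(G,H)$ has long range action. To let a distant boundary keep a
vertex alive we need patterns which point in one direction.

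Let $\Gamma$ be the triangular lattice, that is, the Cayley graph of $\Z^2$ with
generators $\pm e_1$, $\pm e_2$, $\pm(e_1+e_2)$. A {\it rectangle} is the subgraph
of $\Gamma$ induced by a product of two intervals. This time let
$R=\Gamma/5\Z^2$, and let $B_\gamma$ be the rectangle $[0,3]^2$, with root $0$, in
which $z$ has color $\gamma+z$. The only common neighbor of $e_1$, $e_2$ and
$e_1+e_2$ in $R$ is $0$, so this is a pattern system of radius~$4$.

Given a tile set $T$, let $S$ be the colored graph on $V(R)\times T$ with the
following edges. We join $(\gamma,t)$ to $(\gamma+e_\nu,t')$ if $t\to_\nu t'$, and
to $(\gamma+e_1+e_2,t')$ for all $t'$. Let $J$ and $H$ be the graphs of
Definition~\ref{df:J} for these data, with $D=6$ and $k=0$.

\begin{thm}
There is a graph $G$ of maximum degree at most $6$ such that $(G,H)$ has long
range action if and only if $T$ has a tiling. In particular, heat is not
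computable.
\end{thm}

\begin{proof}
Let $\tau$ be a tiling. Let $\varphi:\Gamma\to J$ give each $z$ the status
$(z\bmod 5,\tau(z))$, with all levels $0$. Suppose that $g:\Gamma\to J$ agrees with
$\varphi$ outside a finite set. Then each $g(z)$ is live and has color $z\bmod 5$.
Otherwise we could take a counterexample $z$ with the largest sum of coordinates,
and apply Lemma~\ref{lm:force} to $z+[0,3]^2$. Hence $g$ does not agree at the
origin with a constant map $\psi$ to a dead vertex. Pairing $\varphi$ and $\psi$
with a proper $8$-coloring of $\Gamma$, we see that $(\Gamma,H)$ has long range
action, with $Z=\{0\}$.

Conversely, suppose that long range action occurs. By Theorem~\ref{thm:gen}(b)
there is a self-supporting graph $F$ over $S$ of maximum degree at most $6$.
Choose a pattern map $\pi_v$ at each vertex $v$. Call a vertex {\it full} if it has
neighbors of six different colors; it then has exactly one neighbor of each of
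them. A {\it chart} is a homomorphism $\Phi$ from a rectangle to $F$ such that all
values of $\Phi$ are full, and $\col(\Phi(z))-z$ is constant modulo $5$. Two charts
which agree at one point agree on the intersection of their domains, since this
intersection is connected.

Each $\pi_v$ restricts to a chart on $[1,2]^2$. We show that a chart $\Phi$ on
$[0,n]^2$, $n\geq 1$, yields a chart on the larger square $[1,n+2]^2$. For
$z\in[0,n]^2$ define a chart on $z+[1,2]^2$ by $\Psi_z(y)=\pi_{\Phi(z)}(y-z)$. Let
$z$ and $z'=z+e_\nu$ both lie in $[0,n]^2$. As $\Phi(z)$ is full,
$\pi_{\Phi(z)}(e_\nu)=\Phi(z')$. Hence the values of $\Psi_z$ and $\Psi_{z'}$ at
$z'+e_1+e_2$ are neighbors of the full vertex $\Phi(z')$ with the same color, so
they are equal. Thus $\Psi_z$ and $\Psi_{z'}$ agree wherever both are defined. For
a given $y$, the points $z$ for which $\Psi_z(y)$ is defined form a rectangle, so
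all these values coincide. Each edge of $[1,n+2]^2$ lies in the domain of some
$\Psi_z$. Therefore the $\Psi_z$ combine to a chart.

We conclude that there are charts on arbitrarily large squares. The tiles carried
by their values tile these squares, and by compactness $T$ has a tiling.
\end{proof}

\end{document}
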